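\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}

\title[CKN inequalities for invariant functions]{The Caffarelli-Kohn-Nirenberg inequalities of arbitrary order for functions with symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give necessary and sufficient conditions for the Caffarelli-Kohn-Nirenberg inequalities to hold for the functions invariant under an arbitrary closed subgroup $G$ of $O(d)$. The two sides may carry derivatives of any real orders $0\le t<s$, and the integrability exponents range over $[1,\infty)$. The answer depends on $G$ through the least dimension of its orbits on the sphere and the degrees of its invariant polynomials. The case $G=O(d)$, $t=0$, $s\le1$ contains the radial inequalities of Mallick and Nguyen. In the limiting cases we find the optimal power of the logarithmic correction, which is smaller than theirs throughout their range. A sharp criterion for compactness follows.
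\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $d\ge2$, $1\le p,q,\tau<\infty$, $0<a\le1$, and $\alpha,\beta,\gamma\in\R$. Let $\sigma$ and $r$ be given by
\begin{equation}\label{def-sigma}
\gamma=a\sigma+(1-a)\beta,\qquad \frac1r=\frac ap+\frac{1-a}q .
\end{equation}
The inequality of Caffarelli, Kohn, and Nirenberg (CKN) \cite{CKN} is the case $s=1$ of
\begin{equation}\label{CKN0}
\||x|^\gamma u\|_{L^\tau(\R^d)}\le C\|u\|_{\dot W^{s,p,\alpha}}^a\,\||x|^\beta u\|_{L^q(\R^d)}^{1-a},
\end{equation}
where $\|u\|_{\dot W^{1,p,\alpha}}=\||x|^\alpha\nabla u\|_{L^p(\R^d)}$. For $s=1$ and locally integrable weights, it holds on $C_c^\infty(\R^d)$ exactly when both sides scale alike and
\begin{equation}\label{cond0}
\alpha-\sigma\ge0,\qquad\text{and}\qquad \alpha-\sigma\le s\ \text{ if }\ \frac d\tau+\gamma=\frac dp+\alpha-s .
\end{equation}
Lin \cite{Lin} allowed derivatives of integer order on both sides. Nguyen and Squassina \cite{NS} proved \eqref{CKN0} under \eqref{cond0} for $0<s<1$ and $p>1$, with a weighted Gagliardo semi-norm. When $d/\tau+\gamma=0$, their inequality has a logarithmic correction.

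Mallick and Nguyen \cite[Theorem 1.1]{MN} showed that, for radial functions, $0<s<1$, and $p>1$, the condition $\alpha-\sigma\ge0$ can be weakened to
\begin{equation}\label{condMN}
\alpha-\sigma\ge-(d-1)s,
\end{equation}
and no further. For $d/\tau+\gamma=0$, $-(d-1)s\le\alpha-\sigma<0$, and radial $u$ supported in $\{|x|<R\}$, they proved in \cite[Theorem 1.2]{MN} that
\begin{equation}\label{logMN}
\Big(\int_{\R^d}\frac{|x|^{\gamma\tau}|u|^\tau}{\ln^\mu(2R/|x|)}\,dx\Big)^{1/\tau}\le C\|u\|_{\dot W^{s,p,\alpha}}^a\,\||x|^\beta u\|_{L^q(\R^d)}^{1-a}
\quad\text{if $\mu\ge\tau$ and $\mu>1$},
\end{equation}
together with an exterior version. They also treated $s=1$.

\medskip
Here we find the exact range of the parameters for every order $s>0$ and every closed group of orthogonal symmetries, with a derivative of any order $t\in[0,s)$ on the left. We also find the exact range of $\mu$ in \eqref{logMN} and in its generalizations.

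We need some notation. Fix $\Lambda>1$, and let $\chi_\Lambda(x,y)$ be $1$ if $\Lambda^{-1}|x|\le|y|\le\Lambda|x|$ and $0$ otherwise. Let $w$ be a positive radial weight and $u\in L^1_{loc}(\R^d\setminus\{0\})$. For an integer $j\ge0$ and $0<\theta<1$, put
\begin{gather*}
\|u\|_{\dot W^{j,p}(w)}^p=\int_{\R^d}|\nabla^ju|^pw^p\,dx,\\
\|u\|_{\dot W^{j+\theta,p}(w)}^p=\int_{\R^d}\int_{\R^d}\frac{|\nabla^ju(x)-\nabla^ju(y)|^p}{|x-y|^{d+\theta p}}\,w(x)^p\chi_\Lambda(x,y)\,dx\,dy .
\end{gather*}
Derivatives are taken in $\R^d\setminus\{0\}$, and these quantities are $+\infty$ if $\nabla^ju$ is not locally integrable there. For $w=|x|^\alpha$ we write $\dot W^{s,p,\alpha}$. When $0<s<1$ this is the semi-norm of \cite{MN}.

Given $0\le t<s$, we study the inequality
\begin{equation}\label{CKN}
\|u\|_{\dot W^{t,\tau,\gamma}}\le C\|u\|_{\dot W^{s,p,\alpha}}^a\,\||x|^\beta u\|_{L^q(\R^d)}^{1-a},
\end{equation}
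in which the last factor is omitted if $a=1$. Set
\[
\Gamma=\frac d\tau+\gamma-t,\qquad A=\frac dp+\alpha-s,\qquad B=\frac dq+\beta,\qquad s_*=s-\frac ta .
\]
Let $G$ be a closed subgroup of $O(d)$. A function $u$ is \emph{invariant} if $u\circ g=u$ for all $g\in G$. An invariant $u\in L^1_{loc}(\R^d\setminus\{0\})$ is \emph{admissible} if the factors on the right of \eqref{CKN} are finite. Put
\begin{gather*}
m=\min_{|x|=1}\dim(Gx),\qquad n=d-m\ge1,\\
\cD=\big\{\ell\in\Z\cap[t,s):\ \text{there is a nonzero invariant homogeneous polynomial of degree }\ell\big\}.
\end{gather*}

Our main result is the following.

\begin{thm}\label{thm1}
Let $d\ge2$, $0\le t<s$, $1\le p,q,\tau<\infty$, $0<a\le1$, $\alpha,\beta,\gamma\in\R$, and let $G$ be a closed subgroup of $O(d)$. Inequality \eqref{CKN} holds, with some constant $C$, for all invariant $u\in C_c^\infty(\R^d\setminus\{0\})$ if and only if the following three conditions are satisfied.
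\begin{itemize}
\item[(C1)] $\Gamma=aA+(1-a)B$.
\item[(C2)] Either $s_*=0=\alpha-\sigma$, or
\[
s_*>0\quad\text{and}\quad\alpha-\sigma\ge-\frac{m}{d-m}\,s_* ,
\]
the last inequality being strict if $m=d-1$, $a=p=1$, and $s\in\N$.
\item[(C3)] If $\Gamma=A$, then
\[
\alpha-\sigma\le\begin{cases}s_*&\text{when }-\Gamma\notin\cD,\\ s_*-d&\text{when }-\Gamma\in\cD.\end{cases}
\]
\end{itemize}
Under these conditions, \eqref{CKN} holds for every admissible $u$ such that
\begin{itemize}
\item[$i)$] $u$ vanishes near infinity, if $\Gamma+\ell\ge0$ for some $\ell\in\cD$; and
\item[$ii)$] $u$ vanishes near the origin, if $\Gamma+\ell\le0$ for some $\ell\in\cD$.
\end{itemize}
\end{thm}

\begin{remark}
For radial functions, $m=d-1$ and $\cD$ consists of the even integers in $[t,s)$. If moreover $t=0$ and $s\le1$, then $\cD=\{0\}$ and (C2) is \eqref{condMN}. (The endpoint excluded in (C2) has $t=s-1+1/\tau$ with $\tau>1$, so it never occurs for integer $t$.) We thus recover \cite[Theorem 1.1]{MN} and its counterpart for $s=1$, with the same support conditions.
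\end{remark}

\begin{remark}
For the trivial group, $m=0$ and $\cD=\Z\cap[t,s)$. Theorem \ref{thm1} then extends Lin's inequalities to all real orders and all real powers in the weights. For $G=O(d_1)\times\dots\times O(d_j)$ with $\sum d_i=d$, one has $m=\min d_i-1$, and $\cD$ is as in the radial case. For any $G$, if $d/\tau+\gamma>0$, then $ii)$ is void, so invariant functions in $C_c^\infty(\R^d)$ are covered.
\end{remark}

\begin{remark}
Through $\cD$, even a finite group can enlarge the range. For instance, the inequality $\int_{\R^2}|x|^{-4}|u|^2\le C\int_{\R^2}|\nabla^2u|^2$ has $\Gamma=A=-1$. It holds for all invariant $u\in C_c^\infty(\R^2\setminus\{0\})$ if and only if $G$ fixes no nonzero vector.
\end{remark}

We turn to the limiting cases $-\Gamma\in\cD$. For $R>0$ and $\mu\ge0$, consider
\begin{equation}\label{CKNlog}
\|u\|_{\dot W^{t,\tau}(w_R)}\le C\|u\|_{\dot W^{s,p,\alpha}}^a\,\||x|^\beta u\|_{L^q(\R^d)}^{1-a},\qquad
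w_R(x)=\frac{|x|^\gamma}{\big(1+\big|\ln(|x|/R)\big|\big)^{\mu/\tau}} .
\end{equation}
Let $\cU_R^-$ be the class of admissible functions which vanish in $\{|x|>R\}$ and, unless $-\Gamma=\min\cD$, also near the origin. Let $\cU_R^+$ be the class of admissible functions which vanish in $\{|x|<R\}$ and, unless $-\Gamma=\max\cD$, also near infinity. Put
\begin{equation}\label{def-mu}
\mu_*=1+a\tau\Big(1-\frac1p\Big)-\frac{(1-a)\tau}q=1+a\tau-\frac\tau r .
\end{equation}

\begin{thm}\label{thm2}
In the setting of Theorem \ref{thm1}, assume {\rm(C1)}, {\rm(C2)}, and $-\Gamma\in\cD$. Let $\mu\ge0$, $R>0$, and let $\cU$ be $\cU_R^-$ or $\cU_R^+$.
\begin{itemize}
\item[$i)$] If $\Gamma=A$, then \eqref{CKNlog} holds on $\cU$ if and only if
\begin{equation}\label{cond-mu}
\mu\ge\mu_*,\quad\text{with strict inequality if $a=1$ and either $p=1$ or $\tau<p$}.
\end{equation}
\item[$ii)$] If $\Gamma\ne A$, then \eqref{CKNlog} holds on $\cU$ for all $\mu\ge0$, except in the two cases
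\begin{equation}\label{exc}
\big(\cU=\cU_R^-,\ -\Gamma=\min\cD,\ A<\Gamma\big),\qquad\big(\cU=\cU_R^+,\ -\Gamma=\max\cD,\ A>\Gamma\big).
\end{equation}
In these two cases it holds if and only if $\mu>1$.
\end{itemize}
The constant $C$ does not depend on $R$.
\end{thm}

\begin{remark}
In the range of \eqref{logMN} one has $\cD=\{0\}$, and $\tau>r\ge1$ by \eqref{key} below. Hence $\mu_*<a\tau\le\tau$, and each of the three thresholds $\mu_*$, $0$, $1$ in Theorem \ref{thm2} is less than $\tau$. So Theorem \ref{thm2} strengthens \cite[Theorem 1.2]{MN} for every choice of the parameters there.
\end{remark}

We now describe other related work. For $s=1$ and $t=0$, radial improvements go back to De N\'apoli, Drelichman, and Dur\'an \cite{DDD}, and Rabier \cite{Rabier} characterized the corresponding embeddings for all real powers, treating radial functions along the way. We claim no novelty for Theorem \ref{thm1} when $s=1$, $t=0$, and $G$ is trivial or $O(d)$. Inequalities with powers of the Laplacian in place of the above semi-norms are proved in \cite{Rubin,DL,Musina} for radial functions or with angular integrability, and in \cite{DS,MS} without symmetry. Inequalities of CKN type for invariant functions, with weights built from the size of the orbits, appear in \cite{ST,GS}. The role of $m$ in unweighted embeddings was found by Hebey and Vaugon \cite{HV}; see Skrzypczak \cite{Skr} for Besov and Triebel-Lizorkin spaces. Exceptional integer values of the weight in higher order Hardy inequalities are familiar from \cite{Kon}.

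As for logarithms, the exponent $1+\tau(1-1/p)$ is known for $a=s=1$, $t=0$ \cite{HK}. Sano, Shaimerdenov, and Sugimura \cite{SSS} characterized first order inequalities, without symmetry, in which the $L^q$ norm also carries a logarithm, of power greater than one. Their scaling condition formally becomes $\mu\ge\mu_*$ when the logarithms on the right are removed. For fractional logarithmic Hardy inequalities with sharp constants, see \cite{KS}.

Our proof uses the scheme of \cite{CKN,Lin,NS}: one applies a Gagliardo-Nirenberg inequality on dyadic annuli and compares neighboring annuli. The reduction to one dimension of \cite{MN} is not available for a general group, and we use the symmetry on each annulus instead. What is left of $u$ is a sequence of invariant polynomials. We estimate it degree by degree with sharp discrete inequalities, and this produces (C3) and $\mu_*$.

\medskip
Section \ref{sect-GN} contains the inequality on an annulus. The sufficiency of the conditions in Theorems \ref{thm1} and \ref{thm2} is proved in Section \ref{sect-suff}, and their necessity in Section \ref{sect-opt}. Compactness is discussed in Section \ref{sect-compact}.

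\section{A Gagliardo-Nirenberg inequality for invariant functions}\label{sect-GN}

We first restate the conditions. By \eqref{def-sigma}, (C1) is equivalent to
\begin{equation}\label{key}
\frac1r-\frac1\tau=\frac ad\big(s_*-(\alpha-\sigma)\big).
\end{equation}
Given (C1), conditions (C2) and (C3) are therefore respectively equivalent to:
\begin{itemize}
\item[(C2$'$)] Either $t=as$ and $\tau=r$, or $t<as$ and $\frac1r-\frac1\tau\le\frac{as-t}n$. The last inequality is strict if $n=a=p=1$ and $s\in\N$.
\item[(C3$'$)] If $\Gamma=A$, then $\tau\ge r$. If $\Gamma=A$ and $-\Gamma\in\cD$, then also $\mu_*\le0$.
\end{itemize}

An \emph{annulus} is a set $\{R_1<|x|<R_2\}$ with $0<R_1<R_2<\infty$. We fix
\[
\cA=\{1<|x|<4\},\qquad\cA'=\{1/2<|x|<8\}.
\]
The spaces $W^{\kappa,\rho}(U)$ are the usual Sobolev-Slobodeckii spaces, with $W^{0,\rho}=L^\rho$, and $U=\R^d$ if no domain is shown. We write $[v]_{\kappa,\rho,U}$ for $\|\nabla^\kappa v\|_{L^\rho(U)}$ if $\kappa$ is an integer, and otherwise for the Gagliardo semi-norm on $U$ of $\nabla^{\lfloor\kappa\rfloor}v$, of order $\kappa-\lfloor\kappa\rfloor$ and exponent $\rho$. Constants $C$, and those implied by $\sim$, depend only on the parameters, on $G$, and on fixed auxiliary functions.

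\begin{thm}\label{thm-GN}
Assume {\rm(C2$'$)}. Then every invariant $v$ for which the norms on the right are finite satisfies
\[
\|v\|_{W^{t,\tau}(\cA)}\le C\|v\|_{W^{s,p}(\cA')}^a\|v\|_{L^q(\cA')}^{1-a}.
\]
\end{thm}

\subsection{Known results}
We use four known facts. All integrability exponents lie in $[1,\infty)$.

\smallskip\noindent
{\bf (F1)} (Brezis and Mironescu \cite[Theorem 1]{BM}.) Let $0\le\kappa_0<\kappa_1$, $0<\theta<1$, $\kappa=\theta\kappa_0+(1-\theta)\kappa_1$, and $1/\rho=\theta/\rho_0+(1-\theta)/\rho_1$. Then
\[
\|v\|_{W^{\kappa,\rho}}\le C\|v\|_{W^{\kappa_0,\rho_0}}^\theta\|v\|_{W^{\kappa_1,\rho_1}}^{1-\theta},
\]
unless $\kappa_1\in\N$, $\rho_1=1$, and $\kappa_1-\kappa_0\le1-1/\rho_0$. We only use this with $\kappa_0=0$, or $\kappa_1-\kappa_0=1$, or $\rho_0=\rho_1$. The exception cannot occur in these cases.

\smallskip\noindent
{\bf (F2)} (See \cite[Chapter 2]{Triebel}.) Let $v=\sum_{i\ge0}\Delta_iv$, $\Delta_iv=\varphi_i*v$, be a Littlewood-Paley decomposition with radial kernels. For $\kappa\ge0$, put $M_\kappa v=\sup_i2^{i\kappa}|\Delta_iv|$. Then
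\begin{align}
\|\Delta_iv\|_{L^\rho}&\le C2^{-i\kappa}\|v\|_{W^{\kappa,\rho}},\label{LP1}\\
\|M_\kappa v\|_{L^\rho}&\le C\|v\|_{W^{\kappa,\rho}}&&\text{if $\rho>1$ or $\kappa\notin\Z$},\label{LP2}\\
\|v\|_{W^{\kappa,\rho}}&\le C\Big\|\sum_i2^{i\kappa}|\Delta_iv|\Big\|_{L^\rho}&&\text{if $\rho>1$}.\label{LP3}
\end{align}

\smallskip\noindent
{\bf (F3)} (Hebey and Vaugon \cite{HV}; for $m=0$ this is Sobolev's inequality.) Let a compact group of isometries act on a compact Riemannian $d$-manifold with least orbit dimension $m$, and let $n=d-m\ge2$. Then the invariant functions in $W^{1,1}$ embed continuously into $L^{n/(n-1)}$. Regarding $\cA'$ as a part of $\mathbb S^{d-1}\times\mathbb S^1$, we get $\|f\|_{L^{n/(n-1)}}\le C\|f\|_{W^{1,1}}$ for invariant $f$ with compact support in $\cA'$.

\smallskip\noindent
{\bf (F4)} (Poincar\'e's inequality.) Let $U$ be an annulus; it is connected since $d\ge2$. Let $\kappa>0$, and let $\Pi$ be the $L^2(U)$-orthogonal projection onto the polynomials of degree less than $\kappa$, extended continuously to $L^1(U)$. Then $\|v-\Pi v\|_{W^{\kappa,\rho}(U)}\le C[v]_{\kappa,\rho,U}$.

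\smallskip
We also use the following bound, obtained by splitting the sum where the two terms are equal. For $b,b'>0$ and $X,Y\ge0$,
\begin{equation}\label{geom}
\sum_{i\in\Z}\min\{2^{-ib}X,\,2^{ib'}Y\}\le C_{b,b'}\,X^{\frac{b'}{b+b'}}Y^{\frac b{b+b'}}.
\end{equation}

\subsection{Two lemmas}
Let $\nu$ be the Haar probability measure of $G$.

\begin{lem}\label{lem-orbit}
For $|x|\ge1/4$, $y\in\R^d$, and $\eps>0$, we have $\nu\{g\in G:|gx-y|\le\eps\}\le C\eps^m$.
\end{lem}

\begin{proof}
By homogeneity we may take $|x|=1$. We may also assume that $m\ge1$ and that $\eps$ is small.

Given a unit vector $x_0$, choose $L_1,\dots,L_m$ in the Lie algebra of $G$ such that $L_1x_0,\dots,L_mx_0$ are linearly independent. The map $\Phi(z,x)=\exp(\sum z_iL_i)x$ is smooth, and $D_z\Phi(0,x_0)$ is injective. Hence there is $c>0$ such that $|\Phi(z,x)-\Phi(z',x)|\ge c|z-z'|$ whenever $|z|,|z'|,|x-x_0|\le c$. Let $z$ run over a grid of mesh $5\eps/c$, and cover the sphere by finitely many of these neighborhoods. For every unit vector $x$ we obtain $g_1,\dots,g_J\in G$ with $J\ge\eps^{-m}/C$ and $|g_ix-g_jx|>4\eps$ for $i\ne j$.

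Let $S=\{g:|gx-x|\le2\eps\}$. The sets $g_jS$ are disjoint, so $\nu(S)\le C\eps^m$. If the set in the statement contains an element $g_0$, then it is contained in $g_0S$.
\end{proof}

The next embedding is of the type studied in \cite{Skr}. We give a short proof by Hedberg's pointwise splitting \cite{Hedberg}.

\begin{lem}\label{lem-Sob}
Let $1\le\rho<\tau<\infty$, $t\ge0$, and $\kappa=t+n(1/\rho-1/\tau)$. Then $\|v\|_{W^{t,\tau}}\le C\|M_\kappa v\|_{L^\rho}$ for all invariant $v\in L^\rho(\R^d)$ supported in $\cA'$.
\end{lem}

\begin{proof}
Normalize $\|M_\kappa v\|_{L^\rho}=1$, so that $\|\Delta_iv\|_{L^\rho}\le2^{-i\kappa}$. We claim that
\begin{equation}\label{Bern}
\|\Delta_iv\|_{L^\infty}\le C2^{i(n/\rho-\kappa)}=C2^{i(n/\tau-t)}.
\end{equation}
There are kernels $\tilde\varphi_i$ such that $\Delta_iv=\tilde\varphi_i*\Delta_iv$ and $|\varphi_i(x)|+|\tilde\varphi_i(x)|\le C_N2^{id}(1+2^i|x|)^{-N}$ for all $N$. If $|x|\ge1/4$, Lemma \ref{lem-orbit} gives
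\[
\int_G|\tilde\varphi_i(gx-y)|\,d\nu(g)\le C2^{id}\sum_{j\ge0}2^{-j(d+1)}2^{(j-i)m}\le C2^{in}.
\]
The function $\Delta_iv$ is invariant. So, by H\"older's inequality,
\[
|\Delta_iv(x)|^\rho=\int_G|\Delta_iv(gx)|^\rho\,d\nu(g)\le C\int_G\int_{\R^d}|\tilde\varphi_i(gx-y)|\,|\Delta_iv(y)|^\rho\,dy\,d\nu(g)\le C2^{in-i\kappa\rho}.
\]
If $|x|<1/4$, then $x$ is at distance at least $1/4$ from the support of $v$, and $|\Delta_iv(x)|\le C_N2^{i(d-N)}\|v\|_{L^1}$ for all $N$. Here $\|v\|_{L^1}\le C\|v\|_{L^\rho}\le C\sum_i2^{-i\kappa}\le C$. This proves \eqref{Bern}.

Since $\kappa-t=n/\rho-n/\tau$, we deduce from \eqref{Bern} and \eqref{geom} that, pointwise,
\[
\sum_i2^{it}|\Delta_iv|\le\sum_i\min\{2^{-i(\kappa-t)}M_\kappa v,\ C2^{in/\tau}\}\le C(M_\kappa v)^{\rho/\tau}.
\]
The lemma follows from \eqref{LP3}.
\end{proof}

\subsection{Proof of Theorem \ref{thm-GN}}
Multiplying by a radial cut-off function equal to $1$ on $\cA$, we may assume that $v$ is supported in a fixed compact subset of $\cA'$. Let $E=\|v\|_{W^{s,p}}^a\|v\|_{L^q}^{1-a}$. By (F1), or trivially if $a=1$,
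\begin{equation}\label{GN1}
\|v\|_{W^{as,r}}\le CE.
\end{equation}
This settles the case $t=as$, $\tau=r$. It also settles the case $t<as$, $\tau\le r$, where $W^{as,r}(\cA)\subset W^{t,\tau}(\cA)$.

Let now $\tau>r$ and $\kappa=t+n(1/r-1/\tau)$, so that $\kappa\le as$. In the first three cases below we show that $\|M_\kappa v\|_{L^r}\le CE$, which suffices by Lemma \ref{lem-Sob}.

\smallskip\noindent
{\bf Case 1: $\kappa<as$.} By \eqref{LP1} and \eqref{GN1}, $\|M_\kappa v\|_{L^r}\le\sum_i2^{i\kappa}\|\Delta_iv\|_{L^r}\le CE$.

\smallskip\noindent
{\bf Case 2: $\kappa=as$, and $r>1$ or $as\notin\N$.} Use \eqref{LP2} and \eqref{GN1}.

\smallskip\noindent
{\bf Case 3: $\kappa=as\in\N$, $r=1$, $a<1$.} Then $p=q=1$. By \eqref{LP1} and \eqref{geom},
\[
\|M_\kappa v\|_{L^1}\le C\sum_i2^{ias}\min\{2^{-is}\|v\|_{W^{s,1}},\ \|v\|_{L^1}\}\le CE.
\]

\noindent
{\bf Case 4: $\kappa=s\in\N$, $a=p=1$.} Then $n\ge2$ by (C2$'$). Applying (F3) to the invariant functions $|\nabla^jv|$, $0\le j\le s-1$, we get $\|v\|_{W^{s-1,n/(n-1)}}\le CE$. Fix $0<\theta<\min\{1,s-t\}$ and let $1/\rho=1-\theta/n$. By (F1), $\|v\|_{W^{s-\theta,\rho}}\le CE$. We have $s-\theta=t+n(1/\rho-1/\tau)$ and $1<\rho<\tau$. Thus \eqref{LP2} and Lemma \ref{lem-Sob} give $\|v\|_{W^{t,\tau}}\le CE$. \qed

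\section{The Caffarelli-Kohn-Nirenberg inequalities for invariant functions}\label{sect-suff}

For $k\in\Z$ we write $u_k(x)=u(2^kx)$. The symbol $\|b_k\|_\rho$ stands for $(\sum_{k\in\Z}|b_k|^\rho)^{1/\rho}$. When $a=1$, all statements involving $q$, $B$, $Y$, or $\eta_k$ below are to be ignored, and factors with exponent $1-a$ are equal to $1$. Under (C1), $\Gamma\ne A$ means that $a<1$ and $A\ne B$, while $\Gamma=A$ and $a<1$ imply $B=\Gamma$.

\subsection{Useful lemmas}

\begin{lem}\label{lem-dyadic}
Let $\kappa\ge0$, $1\le\rho<\infty$, and $U\in\{\cA,\cA'\}$. Let $w$ be a positive radial weight such that $w(x)\le C_0w(y)$ whenever $1/2\le|x|/|y|\le2$. Then, with constants depending also on $C_0$,
\[
\|u\|_{\dot W^{\kappa,\rho}(w)}\sim\big\|w(2^k)\,2^{k(d/\rho-\kappa)}[u_k]_{\kappa,\rho,U}\big\|_\rho ,
\]
where $w(2^k)$ is the value of $w$ on $\{|x|=2^k\}$.
\end{lem}

\begin{proof}
Put $I(V)=[u]_{\kappa,\rho,V}^\rho$, so that $I(2^kU)=2^{k(d-\kappa\rho)}[u_k]^\rho_{\kappa,\rho,U}$. The annuli $2^kU$ cover $\R^d\setminus\{0\}$ with bounded overlap. This proves the lemma for integer $\kappa$.

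Let $\kappa\notin\Z$ and $f=\nabla^{\lfloor\kappa\rfloor}u$. If two annuli $V,V'$ intersect, then
\begin{equation}\label{glue}
I(V\cup V')\le C_{V,V'}\big(I(V)+I(V')\big).
\end{equation}
Indeed, only the pairs $x\in V\setminus V'$, $y\in V'\setminus V$ need attention, and for these $|x-y|$ is bounded below. One writes $|f(x)-f(y)|^\rho\le C|f(x)-f(z)|^\rho+C|f(z)-f(y)|^\rho$ and averages over $z\in V\cap V'$. The constant in \eqref{glue} is unchanged when $V$ and $V'$ are dilated by the same factor.

The annulus $U$ is the union of a finite chain of overlapping annuli whose radii have ratio at most $\Lambda$. By \eqref{glue}, $I(2^kU)$ is at most $C$ times the same integral with $\chi_\Lambda$ inserted. Multiplying by $w(2^k)^\rho$ and summing gives one inequality. Conversely, almost every pair with $2^k\le|x|<2^{k+1}$ and $\chi_\Lambda(x,y)=1$ lies in $2^kV\times2^kV$, where $V=\{\Lambda^{-1}<|x|<2\Lambda\}$. By \eqref{glue}, $I(2^kV)\le C\sum_{|i|\le C}I(2^{k+i}U)$. This gives the other inequality.
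\end{proof}

The device of varying $a$ in part $ii)$ of the next lemma comes from \cite{CKN}. Part $iii)$ is a standard discrete Hardy inequality.

\begin{lem}\label{lem-sum}
Assume {\rm(C1)}. Let $X,Y>0$, and let $\xi_k,\eta_k,z_k\ge0$ with $\|2^{kA}\xi_k\|_p\le X$ and $\|2^{kB}\eta_k\|_q\le Y$.
\begin{itemize}
\item[$i)$] If $z_k\le\xi_k^a\eta_k^{1-a}$, then $\|2^{k\Gamma}z_k\|_r\le X^aY^{1-a}$.
\item[$ii)$] Let $\Gamma\ne A$ and $0<\delta<\min\{a,1-a\}$. If $z_k\le\xi_k^b\eta_k^{1-b}$ for both $b=a\pm\delta$, then $\|2^{k\Gamma}z_k\|_1\le C_\delta X^aY^{1-a}$.
\item[$iii)$] Let $e\ne0$ and $\rho\ge1$. If $c_k=0$ whenever $ek$ is large enough, then $\|2^{ke}c_k\|_\rho\le C_e\|2^{ke}(c_{k+1}-c_k)\|_\rho$.
\end{itemize}
\end{lem}

\begin{proof}
Part $i)$ is H\"older's inequality. In $ii)$, we have $\xi_k\le2^{-kA}X$ and $\eta_k\le2^{-kB}Y$. Hence
\[
2^{k\Gamma}z_k\le X^aY^{1-a}\min_\pm\big(2^{k(B-A)}X/Y\big)^{\pm\delta},
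\]
and \eqref{geom} applies since $A\neq B$. In $iii)$ with $e>0$, we have $2^{ke}|c_k|\le\sum_{j\ge k}2^{-(j-k)e}\,2^{je}|c_{j+1}-c_j|$, and Young's inequality applies. For $e<0$, sum over $j<k$ instead.
\end{proof}

The following lemma is the source of the exponent $\mu_*$.

\begin{lem}\label{lem-res}
Let $X,Y>0$, and let $(c_j)_{j\in\Z}$ satisfy $\|c_{j+1}-c_j\|_p\le X$ and $\|c_j\|_q\le Y$.
\begin{itemize}
\item[$i)$] If $\mu_*\le0$, then $\|c_j\|_\tau\le CX^aY^{1-a}$.
\item[$ii)$] If $c_0=0$ and $\mu\ge0$ satisfies \eqref{cond-mu}, then $\sum_{j\ge1}j^{-\mu}|c_j|^\tau\le C(X^aY^{1-a})^\tau$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\lambda=1-1/p$. By H\"older's inequality,
\begin{equation}\label{Hol}
|c_i-c_j|\le|i-j|^\lambda X\qquad\text{for }i\ne j.
\end{equation}

Suppose first that $a=1$. Then $\mu_*=1+\tau\lambda>0$, so only $ii)$ is at issue. If $\mu>\mu_*$, it follows from $|c_j|\le j^\lambda X$. If $\mu=\mu_*$, then $1<p\le\tau$, and Hardy's inequality for series gives
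\[
\sum_{j\ge1}j^{-1-\tau\lambda}|c_j|^\tau\le X^{\tau-p}\sum_{j\ge1}j^{-p}|c_j|^p\le CX^\tau .
\]

Suppose now that $a<1$. Define real numbers $N,H>0$ by $H=N^\lambda X=N^{-1/q}Y$. By \eqref{def-mu},
\[
(X^aY^{1-a})^\tau=N^{1-\mu_*}H^\tau .
\]
Among the $\lceil N\rceil$ consecutive integers starting at a given $j$ there is one, say $i$, with $|c_i|\le N^{-1/q}Y=H$. As $|i-j|<N$, \eqref{Hol} yields $|c_j|\le2H$. Therefore
\begin{equation}\label{res1}
\sum_{j\in\Z}|c_j|^\tau\le(2H)^{\tau-q}Y^q\le CNH^\tau\qquad\text{if }\tau\ge q.
\end{equation}

Let $\mu_*\le0$, which forces $\tau>q$. If $N\ge1$, then $i)$ follows from \eqref{res1}. If $N<1$, then $Y<X$, and $\|c_j\|_\tau\le Y\le X^aY^{1-a}$. This proves $i)$, and hence $ii)$ when $\mu_*\le0$.

Let $\mu_*>0$. It suffices to prove $ii)$ for $\mu=\mu_*$. Since $1-\mu_*+\tau\lambda=(1-a)\tau(\lambda+1/q)>0$,
\[
\sum_{1\le j\le N}j^{-\mu_*}|c_j|^\tau\le X^\tau\sum_{1\le j\le N}j^{-\mu_*+\tau\lambda}\le CN^{1-\mu_*}H^\tau .
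\]
If $\tau\ge q$, the sum over $j>N$ obeys the same bound by \eqref{res1}. If $\tau<q$, we note that $\mu_*-(1-\tau/q)=a\tau(\lambda+1/q)>0$, and H\"older's inequality gives
\[
\sum_{j>N}j^{-\mu_*}|c_j|^\tau\le\Big(\sum_{j>N}j^{-\frac{\mu_*q}{q-\tau}}\Big)^{1-\tau/q}Y^\tau\le CN^{1-\tau/q-\mu_*}Y^\tau=CN^{1-\mu_*}H^\tau.\qedhere
\]
\end{proof}

\subsection{The main estimate}
The next proposition controls all of $u$, except for a component which behaves on each annulus like an invariant homogeneous polynomial of degree $-\Gamma$.

\begin{pro}\label{pro-main}
Assume {\rm(C1)} and {\rm(C2)}. Let $\rho=\tau$ if $\Gamma\ne A$, and $\rho=\max\{r,\tau\}$ if $\Gamma=A$. Let $u$ be admissible, and let $X,Y>0$ satisfy $\|u\|_{\dot W^{s,p,\alpha}}\le X$ and $\||x|^\beta u\|_{L^q}\le Y$. Suppose that $u$ vanishes near infinity if $\Gamma+\ell>0$ for some $\ell\in\cD$, and near the origin if $\Gamma+\ell<0$ for some $\ell\in\cD$. Then there are $Z_k,c_k\ge0$ such that
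\begin{gather}
2^{k\Gamma}[u_k]_{t,\tau,\cA}\le C(Z_k+c_k),\qquad\|Z_k\|_\rho\le CX^aY^{1-a},\label{main1}\\
\|2^{k(A-\Gamma)}(c_{k+1}-c_k)\|_p\le CX,\qquad\|2^{k(B-\Gamma)}c_k\|_q\le CY.\label{main2}
\end{gather}
Moreover, $c_k=0$ if $-\Gamma\notin\cD$ or if $u=0$ in $2^k\cA'$.
\end{pro}

\begin{proof}
Put
\[
\xi_k=[u_k]_{s,p,\cA'}+[u_{k+1}]_{s,p,\cA'},\qquad\eta_k=\|u_k\|_{L^q(\cA')}+\|u_{k+1}\|_{L^q(\cA')}.
\]
By Lemma \ref{lem-dyadic}, $\|2^{kA}\xi_k\|_p\le CX$ and $\|2^{kB}\eta_k\|_q\le CY$.

\smallskip\noindent
{\bf Step 1: The polynomial part.} Let $\Pi$ be the projection of (F4) for $U=\cA'$ and $\kappa=s$. Write
\[
\Pi u_k=\sum_{0\le\ell<s}2^{k\ell}P_k^\ell,\qquad c_k^\ell=\|P_k^\ell\|_{L^\infty(\cA')},
\]
with $P_k^\ell$ homogeneous of degree $\ell$. Since $\Pi$ commutes with $O(d)$, the polynomial $\Pi u_k$ and its homogeneous components are invariant. Thus $P_k^\ell=0$ for $\ell\in[t,s)\setminus\cD$. Also $[P_k^\ell]_{t,\tau,\cA}=0$ for $\ell<t$. Hence
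\begin{equation}\label{split}
[u_k]_{t,\tau,\cA}\le[u_k-\Pi u_k]_{t,\tau,\cA}+C\sum_{\ell\in\cD}2^{k\ell}c_k^\ell .
\end{equation}
For $1/2<|x|<4$, both $x$ and $2x$ lie in $\cA'$, and $u_{k+1}(x)=u_k(2x)$. So on this annulus
\[
\sum_{0\le\ell<s}2^{(k+1)\ell}(P_{k+1}^\ell-P_k^\ell)(x)=(u_k-\Pi u_k)(2x)-(u_{k+1}-\Pi u_{k+1})(x).
\]
By (F4), the $L^p$ norm of the right-hand side there is at most $C\xi_k$. All norms on the polynomials of degree less than $s$ are equivalent, and $\Pi$ is bounded on $L^q(\cA')$. It follows that
\begin{equation}\label{coef}
2^{k\ell}|c_{k+1}^\ell-c_k^\ell|\le C\xi_k,\qquad2^{k\ell}(c_k^\ell+c_{k+1}^\ell)\le C\eta_k .
\end{equation}

\smallskip\noindent
{\bf Step 2: The remainders and the increments.} Let
\[
z_k=[u_k-\Pi u_k]_{t,\tau,\cA}+\sum_{\ell\in\cD}2^{k\ell}|c_{k+1}^\ell-c_k^\ell|.
\]
We claim that
\begin{equation}\label{zk}
\|2^{k\Gamma}z_k\|_\rho\le CX^aY^{1-a}.
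\end{equation}
Apply Theorem \ref{thm-GN} to the invariant function $u_k-\Pi u_k$. With (F4) and \eqref{coef}, this gives $z_k\le C\xi_k^a\eta_k^{1-a}$. If $\rho\ge r$, then \eqref{zk} follows from Lemma \ref{lem-sum}\,$i)$. Otherwise $\Gamma\ne A$ and $\tau<r$, so that $a<1$ and, by (C2$'$), $t<as$. The strict inequalities $\tau<r$ and $t<as$ persist when $a$ is replaced by a nearby number $b$ and $r$ is changed accordingly. Hence (C2$'$) holds for $b$, and $z_k\le C\xi_k^b\eta_k^{1-b}$. Now \eqref{zk} follows from Lemma \ref{lem-sum}\,$ii)$.

\smallskip\noindent
{\bf Step 3: Conclusion.} Let $\ell\in\cD$ with $\Gamma+\ell\ne0$. By the assumption on the support of $u$, $c_k^\ell=0$ when $(\Gamma+\ell)k$ is large. Lemma \ref{lem-sum}\,$iii)$ and \eqref{zk} give $\|2^{k(\Gamma+\ell)}c_k^\ell\|_\rho\le CX^aY^{1-a}$. Set
\[
Z_k=2^{k\Gamma}z_k+\sum_{\ell\in\cD\setminus\{-\Gamma\}}2^{k(\Gamma+\ell)}c_k^\ell .
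\]
Let $c_k=c_k^\ell$ with $\ell=-\Gamma$ if $-\Gamma\in\cD$, and $c_k=0$ otherwise. Then \eqref{main1} follows from \eqref{split}, and \eqref{main2} from \eqref{coef}.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}: sufficiency}
Assume (C1)--(C3), and let $u$ be admissible and satisfy $i)$ and $ii)$. Apply Proposition \ref{pro-main}. By (C3$'$), $\rho=\tau$. In view of Lemma \ref{lem-dyadic} and \eqref{main1}, it remains to prove, when $-\Gamma\in\cD$, that
\begin{equation}\label{goal}
\|c_k\|_\tau\le CX^aY^{1-a}.
\end{equation}

If $\Gamma=A$, then $\mu_*\le0$ by (C3$'$). So \eqref{goal} follows from \eqref{main2} and Lemma \ref{lem-res}\,$i)$.

Let $\Gamma\ne A$. Since $-\Gamma\in\cD$, the function $u$ vanishes both near the origin and near infinity. We only use that
\begin{equation}\label{side}
u\text{ vanishes near infinity if }A>\Gamma,\quad\text{and near the origin if }A<\Gamma.
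\end{equation}
By \eqref{side}, \eqref{main2}, and Lemma \ref{lem-sum}\,$iii)$, we have $\|2^{k(A-\Gamma)}c_k\|_p\le CX$. Lemma \ref{lem-sum}\,$ii)$, with $\xi_k=\eta_k=z_k=2^{-k\Gamma}c_k$, then gives $\|c_k\|_1\le CX^aY^{1-a}$. This implies \eqref{goal}. \qed

\subsection{Proof of Theorem \ref{thm2}: sufficiency}
By (C1) and dilation, we may take $R=1$. Every $u\in\cU_1^\pm$ satisfies the assumptions of Proposition \ref{pro-main}. With $\omega_k=(1+|k|)^{-\mu/\tau}$, Lemma \ref{lem-dyadic} and \eqref{main1} give
\[
\|u\|_{\dot W^{t,\tau}(w_1)}\le C\|\omega_kZ_k\|_\tau+C\|\omega_kc_k\|_\tau .
\]
We have $\|\omega_kZ_k\|_\tau\le C\|Z_k\|_\rho\le CX^aY^{1-a}$. This is clear if $\rho=\tau$. Otherwise $\Gamma=A$ and $\rho=r>\tau$, and it follows from H\"older's inequality, because $\mu/\tau\ge\mu_*/\tau>1/\tau-1/r$.

It remains to bound $\|\omega_kc_k\|_\tau$. Note that $c_k=0$ for $k\ge1$ if $u\in\cU_1^-$, and for $k\le-3$ if $u\in\cU_1^+$.

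If $\Gamma=A$, we use \eqref{main2} and apply Lemma \ref{lem-res}\,$ii)$ to $(c_{1-j})_j$ or to $(c_{j-3})_j$, respectively.

If $\Gamma\ne A$ and we are not in one of the cases \eqref{exc}, then \eqref{side} holds, and hence so does \eqref{goal}.

In the cases \eqref{exc}, we use \eqref{main2} and Lemma \ref{lem-sum}\,$ii)$ with $\xi_k=\eta_k=z_k=2^{-k\Gamma}|c_{k+1}-c_k|$. We obtain
\[
\sup_kc_k\le\|c_{k+1}-c_k\|_1\le CX^aY^{1-a}.
\]
This is enough, since $\|\omega_k\|_\tau<\infty$ for $\mu>1$. \qed

\section{Optimality of the conditions}\label{sect-opt}

\subsection{Test functions}
Let $K=\{3/2\le|x|\le3\}$. Fix a smooth radial function $\zeta$, supported in the interior of $K$ and equal to $1$ near $\{|x|=2\}$.

\begin{lem}\label{lem-test}
For small $\eps>0$ there are smooth invariant functions $f_\eps,h_\eps$, supported in $K$, such that for each $\kappa\ge0$ and $1\le\rho<\infty$,
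\[
\|f_\eps\|_{W^{\kappa,\rho}}\sim\eps^{-\kappa},\qquad\|h_\eps\|_{W^{\kappa,\rho}}\sim\eps^{n/\rho-\kappa}\qquad\text{as }\eps\to0.
\]
\end{lem}

\begin{proof}
It suffices to treat integers $\kappa=j$. Indeed, let $j-1<\kappa<j$. The upper bounds for $\kappa$ follow from (F1) between the orders $j-1$ and $j$. The lower bounds follow from (F1) applied to the order $j$, which lies between $\kappa$ and $j+1$.

Take $f_\eps(x)=\zeta(x)\sin(|x|/\eps)$. Then $|\nabla^jf_\eps|\le C\eps^{-j}$, and the $j$-th radial derivative is $\eps^{-j}\zeta(x)\sin^{(j)}(|x|/\eps)+O(\eps^{1-j})$. This gives the first estimate.

Choose an orbit of dimension $m$ in $\{|x|=2\}$, and let $\delta(x)$ be the distance to it. The orbit is a compact submanifold of codimension $n$. The function $\delta$ is invariant, and $\delta^2$ is smooth in a tubular neighborhood of the orbit, with $|\nabla\delta^2|=2\delta$. For fixed $0\le b<b'$, the set $\{b\eps<\delta<b'\eps\}$ has measure $\sim\eps^n$. Take $h_\eps=\phi(\delta^2/\eps^2)$, where $\phi\in C_c^\infty(-1,1)$ and $\phi(0)=1$. It vanishes for $\delta\ge\eps$, and $|\nabla^jh_\eps|\le C\eps^{-j}$ by the chain rule. Along the rays normal to the orbit, its $j$-th derivative is $\eps^{-j}F^{(j)}(\delta/\eps)$, where $F(y)=\phi(y^2)$. Since $F^{(j)}$ is bounded away from zero on some interval $(b,b')\subset(0,1)$, the second estimate follows.
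\end{proof}

We shall add up dilates of such functions. Let $v_1,\dots,v_J$ be smooth and supported in $K$, and let $k_1,\dots,k_J$ be integers at mutual distance at least $10$. For $u=\sum_iv_i(2^{-k_i}\cdot)$ and $b\in\R$, we have, uniformly in $J$,
\begin{equation}\label{bumps}
\|u\|_{\dot W^{\kappa,\rho,b}}^\rho\sim\sum_{i=1}^J\Big(2^{k_i(d/\rho+b-\kappa)}\|v_i\|_{W^{\kappa,\rho}}\Big)^\rho .
\end{equation}
This follows from Lemma \ref{lem-dyadic}. For the upper bound, each $2^k\cA$ meets at most one of the sets $2^{k_i}K$, and then $|k-k_i|\le1$. For the lower bound, keep the terms $k=k_i$ and use $\|v_i\|_{W^{\kappa,\rho}}\le C[v_i]_{\kappa,\rho,\cA}$. The latter is a consequence of (F4): since $v_i=0$ in $\cA\setminus K$, (F4) bounds the polynomial $\Pi v_i$ as well as $v_i-\Pi v_i$.

The last family of test functions reverses Proposition \ref{pro-main}.

\begin{lem}\label{lem-poly}
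Let $-\Gamma\in\cD$ and $\mu\ge0$. For every real sequence $(c_k)_{k\in\Z}$ there is an invariant $u\in C^\infty(\R^d\setminus\{0\})$, vanishing outside the annuli $\{2^k<|x|<3\cdot2^k\}$ with $c_k\ne0$, such that
\begin{gather*}
\|u\|_{\dot W^{s,p,\alpha}}\le C\|2^{k(A-\Gamma)}(c_{k+1}-c_k)\|_p,\qquad\||x|^\beta u\|_{L^q}\le C\|2^{k(B-\Gamma)}c_k\|_q,\\
\|(1+|k|)^{-\mu/\tau}c_k\|_\tau\le C\|u\|_{\dot W^{t,\tau}(w_1)}.
\end{gather*}
\end{lem}

\begin{proof}
Let $P\ne0$ be an invariant homogeneous polynomial of degree $-\Gamma$. Let $\psi$ be smooth, radial, and supported in $\{1<|x|<3\}$, with $\sum_k\psi(2^{-k}x)=1$ for $x\ne0$. Put $u=P\sum_kc_k\psi(2^{-k}\cdot)$. In $\cA$ we have
\[
2^{k\Gamma}u_k=c_kP+\sum_{j=\pm1}(c_{k+j}-c_k)\,P\,\psi(2^{-j}\cdot),
\]
and the last sum vanishes in $V=\{3/2<|x|<2\}$. Since $t\le\deg P<s$, we have $[P]_{s,p,\cA}=0$ and $[P]_{t,\tau,V}>0$. The three estimates now follow from Lemma \ref{lem-dyadic}.
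\end{proof}

For an integer $N\ge2$, let $T_j^N=\max\{0,1-|j-2N|/N\}$, which vanishes unless $N<j<3N$. We have
\begin{equation}\label{tent}
\|T_{j+1}^N-T_j^N\|_p\sim N^{1/p-1},\qquad\|T_j^N\|_q\sim N^{1/q},\qquad\sum_j(1+|j|)^{-\mu}(T_j^N)^\tau\sim N^{1-\mu}.
\end{equation}

\subsection{Proof of Theorem \ref{thm1}: necessity}
Assume \eqref{CKN} for all invariant $u\in C_c^\infty(\R^d\setminus\{0\})$. Replacing $u$ by $u(\cdot/R)$ multiplies the three norms by $R^\Gamma$, $R^A$, and $R^B$. This gives (C1). We now verify (C2$'$) and (C3$'$).

\smallskip\noindent
{\bf Step 1: $t\le as$ and $1/r-1/\tau\le(as-t)/n$.} Test \eqref{CKN} with $f_\eps$ and $h_\eps$. By \eqref{bumps} with $J=1$, we get $\eps^{-t}\le C\eps^{-as}$ and $\eps^{n/\tau-t}\le C\eps^{n/r-as}$. Let $\eps\to0$.

\smallskip\noindent
{\bf Step 2: $\tau\ge r$ if $\Gamma=A$ or $t=as$.} We use \eqref{bumps}. If $\Gamma=A$, take $v_i=2^{-k_iA}\zeta$. If $\Gamma\ne A$ and $t=as$, choose the $k_i$ so that all the numbers $\eps_i=2^{k_i(A-B)/s}$ are small, and take $v_i=2^{-k_iB}f_{\eps_i}$. In both cases, for each norm occurring in \eqref{CKN}, every term on the right of \eqref{bumps} is $\sim1$. Thus $J^{1/\tau}\le CJ^{1/r}$ for all $J$, and so $\tau\ge r$. Together with Step 1, this shows that $\tau=r$ if $t=as$.

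\smallskip\noindent
{\bf Step 3: The excluded endpoint.} Suppose that $n=a=p=1$, $s\in\N$, and $1-1/\tau=s-t$. Then $\tau>1$ and $t=s-1+1/\tau$. Let $v=\zeta(x)(|x|-2)^{s-1}$ for $|x|>2$, and $v=0$ otherwise. The function $f=\nabla^{s-1}v$ is piecewise smooth, with a nonzero jump across $\{|x|=2\}$. Hence $\nabla^sv$ is a finite measure, and the radial mollifications of $v$ are bounded in $W^{s,1}$. Applying \eqref{CKN} and \eqref{bumps} to them and using Fatou's lemma, we find
\[
\int_{\R^d}\int_{\R^d}\frac{|f(x)-f(y)|^\tau}{|x-y|^{d+1}}\,dx\,dy<\infty .
\]
This is false. Near a point of the sphere the numerator is bounded below for $|x|<2<|y|$, and the integral of $|x-y|^{-d-1}$ over such pairs diverges.

\smallskip\noindent
{\bf Step 4: $\mu_*\le0$ if $\Gamma=A$ and $-\Gamma\in\cD$.} Use Lemma \ref{lem-poly} with $\mu=0$ and $c_k=T_k^N$. By \eqref{tent} and \eqref{def-mu}, $N\le CN^{1-\mu_*}$ for all $N\ge2$. \qed

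\subsection{Proof of Theorem \ref{thm2}: necessity}
Take $R=1$ and assume \eqref{CKNlog} on $\cU$. Given a sequence $(b_j)$ vanishing for $j<3$, we apply Lemma \ref{lem-poly} with $c_k=b_{-k}$ if $\cU=\cU_1^-$, and with $c_k=b_k$ if $\cU=\cU_1^+$. If $(b_j)$ has finite support, the resulting function belongs to $\cU$.

Let $\Gamma=A$. The choice $b=T^N$ gives $N^{1-\mu}\le CN^{1-\mu_*}$, so $\mu\ge\mu_*$. Suppose that $a=1$ and $\mu=\mu_*=1+\tau(1-1/p)$. The choice $b=\sum_{i=1}^J4^{i(1-1/p)}T^{4^i}$ and \eqref{tent} give $J^{1/\tau}\le CJ^{1/p}$, so $\tau\ge p$. If $p=1$, then $\mu=1$, and the indicator function of $\{3,\dots,N\}$ gives $\ln N\le C$ for all $N$, which is absurd. This proves \eqref{cond-mu}.

In the cases \eqref{exc}, let $b_j=1$ for all $j\ge3$. By (C1), $B>\Gamma$ in the first case and $B<\Gamma$ in the second. So $\|2^{k(B-\Gamma)}c_k\|_q<\infty$, and the function of Lemma \ref{lem-poly} belongs to $\cU$. Thus $\sum_{j\ge3}j^{-\mu}<\infty$, that is, $\mu>1$. \qed

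\section{An application to compactness}\label{sect-compact}

In \cite[Section 5]{MN}, compactness is derived for radial functions and $s\le1$ under the further hypothesis that $W^{s,p}\cap L^q$ embeds compactly into $L^\tau$ on the unit ball. That hypothesis is not needed, and the remaining condition on $\alpha-\sigma$ is sharp.

\begin{pro}\label{pro-compact}
Let $t=0$, $s>0$, $0<a<1$, $A\ne B$, and $\Gamma>0$. Assume {\rm(C1)} and {\rm(C2)}. Let $\mathcal K$ be the set of admissible $u$ which vanish near infinity and satisfy $\|u\|_{\dot W^{s,p,\alpha}}\le1$ and $\||x|^\beta u\|_{L^q}\le1$. Then $\{|x|^\gamma u:u\in\mathcal K\}$ is relatively compact in $L^\tau(\R^d)$ if and only if
\[
\alpha-\sigma>-\frac{ms}{d-m}.
\]
\end{pro}

\begin{proof}
By \eqref{key}, the condition reads $1/r-1/\tau<as/n$. Suppose that it holds. As in \cite{MN}, we perturb the parameters. For $(a',\tau')$ close to $(a,\tau)$, define $\gamma'$ by (C1). The strict inequality persists, and $\Gamma'=a'A+(1-a')B$ is positive and different from $A$. By Theorem \ref{thm1}, $\||x|^{\gamma'}u\|_{L^{\tau'}}$ is bounded on $\mathcal K$.

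Taking $\tau'=\tau$ and $a'$ on either side of $a$, we get values of $\gamma'$ on either side of $\gamma$. So the $L^\tau$ norm of $|x|^\gamma u$ outside a large annulus is uniformly small. Taking $\tau'>\tau$, we see that $\mathcal K$ is bounded in $L^{\tau'}(U)$ for every annulus $U$. By Lemma \ref{lem-dyadic} and (F4), it is bounded in each $W^{s,p}(2^k\cA)$, hence relatively compact in $L^1(U)$, and therefore in $L^\tau(U)$. This proves compactness.

Suppose now that $1/r-1/\tau=as/n$. By Lemma \ref{lem-test} and \eqref{bumps}, the two sides of \eqref{CKN} are comparable for $u=h_\eps$. Their ratio is unchanged by dilations and by multiplication by constants. Since $A\ne B$, some multiple $u_\eps$ of a dilate of $h_\eps$ satisfies $\|u_\eps\|_{\dot W^{s,p,\alpha}}=\||x|^\beta u_\eps\|_{L^q}=1$. Then $u_\eps\in\mathcal K$ and $\||x|^\gamma u_\eps\|_{L^\tau}\ge1/C$. The support $S_\eps$ of $u_\eps$ satisfies $\int_{S_\eps}|x|^{-d}\,dx\le C\eps^n$, because this measure is invariant under dilations. By absolute continuity, $\int_{S_\eps}|F|^\tau\,dx\to0$ for every $F\in L^\tau(\R^d)$. So $|x|^\gamma u_\eps$ does not converge in $L^\tau(\R^d)$ along any sequence $\eps\to0$.
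\end{proof}

\end{document}
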